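\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathscr{C}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Mfld}{\mathrm{Mfld}}
\newcommand{\SK}{\mathrm{SK}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}

\title{The cut-and-paste $G$-spectrum via labelled manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calle and Chan proved that the cut-and-paste $K$-theory spectra of $H$-manifolds, for the subgroups $H$ of a finite group $G$, are the fixed points of a single genuine $G$-spectrum. We give a short proof that uses no higher category theory. Manifolds with labelled components form a strict $\Gamma$-$G$-space, an elementary lemma shows that it is special, and the classical equivariant Segal machine produces the spectrum.
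\end{abstract}
\maketitle

\section{Introduction}

A manifold can be cut along a hypersurface and glued back together by a different diffeomorphism. The additive invariants of closed manifolds that survive this operation, called \emph{$SK$-invariants}, were determined by Karras--Kreck--Neumann--Ossa \cite{KKNO}. The problem is considerably harder when a finite group $G$ acts and the cuts and gluings must respect the action; see \cite{Kos}.

Hoekzema--Merling--Murray--Rovi--Semikina \cite{HMMRS} realized the $SK$-group of manifolds with boundary as $K_0$ of a category with squares, in the framework of \cite{CKMZ}. Merling--Ng--Semikina--Send\'on Blanco--Williams \cite{MNSSW} did the same for the group $\SK^H_d$ of $d$-dimensional $H$-manifolds with boundary, using a category $\Mfld^{H,\partial}_d$. They also made the groups $\SK^H_d$, $H\leq G$, into a Mackey functor and conjectured that it comes from a genuine $G$-spectrum. This was proved by Calle and Chan \cite[Theorem A]{CC}. We give a simpler proof of their theorem.

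\begin{introtheorem}\label{thm:main}
Let $G$ be a finite group and $d\geq 0$. There is a genuine $G$-spectrum $E$ with equivalences of spectra
\[
E^H\simeq K^\square(\Mfld^{H,\partial}_d)
\]
for all $H\leq G$. The restriction, conjugation and transfer maps on its homotopy groups are induced by restriction, conjugation and induction of actions on manifolds. In particular, $\underline{\pi}_0E$ is the Mackey functor $G/H\mapsto\SK^H_d$ of \cite{MNSSW}.
\end{introtheorem}

The proof in \cite{CC} builds a spectral Mackey functor \cite{Bar,GM}, so restrictions, transfers and all their coherences have to be supplied as input. This is done by verifying a Beck--Chevalley condition and invoking the universal property of the bicategory of spans. Squares $K$-theory is then promoted to a functor of $\infty$-categories, using simplicial enrichments, the Duskin nerve and hammock localization.

We need none of these steps. Consider manifolds whose points lie in one large $G$-set and whose components are labelled by a finite set. Translating such a manifold by an element of $G$, changing its labels and discarding components are all strictly functorial operations. They define a $\Gamma$-$G$-space, and the only geometric fact to check about it is Lemma~\ref{lem:key}. The spectrum then comes from the delooping theorem of Segal and Shimakawa, which replaces the theorem that spectral Mackey functors model $G$-spectra. Transfers are not part of the input: they arise from forgetting labels. As in \cite{CC}, we quote the computation of $K_0^\square$ from \cite{MNSSW}.

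The ingredients have precedents. Labelling components is a standard way to deloop cobordism categories \cite{MT,Ngu}. Equivariant objects are obtained as fixed points of an action on an ambient universe by Galatius--Sz\H{u}cs \cite{GS} for manifolds, and by Schwede \cite{Sch22} in algebraic $K$-theory, where the use of $\Gamma$-$G$-spaces goes back to Shimakawa \cite{Shi89}. Manifolds over finite $G$-sets are central to both \cite[Section 3]{MNSSW} and \cite{CC}. Our contribution is to observe that this combination proves Theorem~\ref{thm:main} directly. We do not treat the other results of \cite{CC}, on general Mackey functors of squares categories and on the Euler characteristic.

Section~\ref{sec:squares} recalls the squares $K$-theory of manifolds. Section~\ref{sec:gamma} states the delooping theorem and reads off fixed points and transfers from it. Section~\ref{sec:main} constructs $E$ and proves Theorem~\ref{thm:main}.

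\section{Squares $K$-theory of manifolds}\label{sec:squares}

Fix $G$ and $d$. Manifolds are smooth, compact, unoriented and $d$-dimensional. They may have boundary and may be empty.

\begin{definition}
An \emph{$SK$-embedding} is a smooth embedding $M\to N$ that sends each component of $\partial M$ either onto a component of $\partial N$ or into the interior of $N$. A commutative square of $SK$-embeddings is \emph{distinguished} if it is a pushout of the underlying spaces.

For $H\leq G$ and a finite $H$-set $I$, let $\Mfld^H(I)$ be the category of $H$-manifolds $M$ with a locally constant equivariant map $f\colon M\to I$. Its morphisms are the smooth equivariant maps over $I$. Its $SK$-embeddings and distinguished squares are defined by forgetting $f$ and the action. When $I$ is a point we write $\Mfld^H$; this is the category $\Mfld^{H,\partial}_d$ of \cite[Definition 4.5]{MNSSW}.
\end{definition}

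A map over $I$ is an $SK$-embedding if and only if its fibre over each $i\in I$ is one, and likewise for distinguished squares. We say that these conditions are \emph{fibrewise}.

Below, $\C$ is a category of manifolds with additional structure, or of families of such, in which case $SK$-embeddings and distinguished squares are defined termwise. Let $T_p\C$ be the category whose objects are chains $M_0\to\dots\to M_p$ of $SK$-embeddings and whose morphisms are ladders of $SK$-embeddings forming distinguished squares. Let $B\C$ be the diagonal of the nerve of the simplicial category $T_\bullet\C$, based at $\varnothing$. Thus an $n$-simplex of $B\C$ is an $n\times n$ grid of distinguished squares. The \emph{$K$-theory space} of $\C$ is $\Omega|B\C|$.

A \emph{square functor} is a functor preserving $\varnothing$, $SK$-embeddings and distinguished squares. We call it a \emph{square equivalence} if it is also an equivalence of categories and reflects $SK$-embeddings and distinguished squares.

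\begin{lemma}\label{lem:formal}
\leavevmode
\begin{enumerate}
\item[(a)] $B\C$ is connected, and $B$ commutes with finite products and with fixed points of group actions by square functors.
\item[(b)] Naturally isomorphic square functors induce based homotopic maps on $B$. Square equivalences induce homotopy equivalences.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The embedding $\varnothing\to M$ joins each vertex to the basepoint. A grid in a product is a tuple of grids, and a grid is fixed exactly when its objects and morphisms are.

(b) A commutative square of $SK$-embeddings with two parallel isomorphisms is distinguished. A natural isomorphism therefore gives natural transformations on the categories $T_p$, compatibly with the simplicial operators, and hence a homotopy. It is based because $\varnothing$ has only one automorphism. Finally, an inverse of a square equivalence is again a square functor.
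\end{proof}

Now take $\C=\Mfld^H$. Disjoint union makes $T_\bullet\C$ a simplicial symmetric monoidal category, and this gives $K^\square(\C)$ its spectrum structure \cite[Theorem 2.5]{CKMZ}. One may deloop with either the operadic machine or Segal's, since the two agree \cite{MayT,May}. We use Segal's \cite[\S2]{Seg74}, which reads as follows here. For a finite set $I$, let $\C\langle I\rangle$ be the category of functors $P\mapsto M_P$, from the poset of subsets of $I$ to $\C$, that take finite disjoint unions to coproducts. A based map $\alpha\colon I_+\to J_+$ acts by $(\alpha_*M)_Q=M_{\alpha^{-1}(Q)}$. Then
\begin{equation}\label{eq:segal}
I_+\longmapsto B(\C\langle I\rangle)
\end{equation}
is a special $\Gamma$-space, and $K^\square(\C)$ is the loop spectrum of its associated spectrum.

The group $K_0^\square(\Mfld^H)$ is generated by the classes $[M]$ of objects, which are natural in square functors \cite[Theorem 3.1]{CKMZ}. Recall that $\SK^H_d$ is the Grothendieck group of $H$-manifolds under disjoint union, modulo equivariant cutting and pasting away from the boundary.

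\begin{theorem}[{\cite[Theorem 4.8 and Proposition 3.11]{MNSSW}}]\label{thm:K0}
The assignment $[M]\mapsto[M]$ is an isomorphism $K_0^\square(\Mfld^H)\cong\SK^H_d$. The structure maps of the Mackey functor $G/H\mapsto \SK^H_d$ are restriction of actions, conjugation of actions, and the transfers $[N]\mapsto[H\times_LN]$ for $L\leq H$.
\end{theorem}

\section{Equivariant $\Gamma$-spaces}\label{sec:gamma}

We model genuine $G$-spectra by orthogonal $G$-spectra.

\begin{definition}
A \emph{$\Gamma$-$G$-space} is a functor $X$ from finite based sets to based $G$-simplicial sets with $X(*)=*$. For $H\leq G$ and a finite $H$-set $I$, give $X(I_+)$ the diagonal $H$-action. Let $p_i\colon I_+\to 1_+$ send everything except $i$ to the basepoint. These projections define an $H$-map
\[
\delta\colon X(I_+)\longrightarrow \prod_I X(1_+),
\]
where $H$ acts on the factors and permutes them. We call $X$ \emph{special} if $\delta^H$ is a weak equivalence for all such $H$ and $I$, and \emph{connected} if $X(1_+)^H$ is connected for all $H\leq G$.
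\end{definition}

A $\Gamma$-$G$-space extends to based $G$-spaces $A$ by the coend $X(A)=\int^{n_+}A^n\wedge|X(n_+)|$, with the diagonal action. Its values $X(S^V)$ on representation spheres form an orthogonal $G$-spectrum $X(\Sph)$, naturally in $X$.

\begin{theorem}[Segal, Shimakawa]\label{thm:SS}
If $X$ is special and connected, then $X(\Sph)$ is a $G$-$\Omega$-spectrum. That is, $X(S^V)\to\Omega^WX(S^{V\oplus W})$ is a $G$-weak equivalence for all $G$-representations $V$ and $W$.
\end{theorem}

See \cite{Shi89,Shi91} for the original results and \cite[Theorem B.61]{Sch18} for the version with this coend. The latter assumes that $X$ is cofibrant, which is automatic for simplicial sets \cite[Example B.34]{Sch18}, and that the monoids $\pi_0(X(1_+)^H)$ are groups, which holds here because they are trivial. See also \cite[Section 5]{Ost}.

The following consequences are standard, but we include the proof. Let $X^H$ denote the ordinary $\Gamma$-space $I_+\mapsto X(I_+)^H$, with $H$ acting trivially on $I$.

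\begin{lemma}\label{lem:read}
Let $X$ be special and connected, put $E=\Omega X(\Sph)$, and let $n\geq0$.
\begin{enumerate}
\item[(a)] $E^H\simeq\Omega (X^H(\Sph))$ and $\pi_n^HE\cong\pi_{n+1}(X(1_+)^H)$. Restrictions and conjugations are induced by the inclusions of fixed points and the action of $G$ on $X(1_+)$.
\item[(b)] Let $L\leq H\leq G$ and $I=H/L$. The projection $p=p_{eL}$ and the fold map $\nabla\colon I_+\to1_+$ induce
\[
X(1_+)^L\xleftarrow{\ p\ }X(I_+)^H\xrightarrow{\ \nabla\ }X(1_+)^H .
\]
The map $p$ is a weak equivalence, and the transfer $\tr_L^H\colon\pi_n^LE\to\pi_n^HE$ is $\nabla_*p_*^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Theorem~\ref{thm:SS}, $E$ is a $G$-$\Omega$-spectrum with zeroth space $\Omega|X(1_+)|$. So its nonnegative homotopy groups, with their restrictions and conjugations, are those of this $G$-space, and its genuine fixed point spectrum is $k\mapsto\Omega X(S^k)^H$. The space $X(S^k)$ is the realization of $X$ applied degreewise to a finite simplicial model of $S^k$. Fixed points commute with realization, so $X(S^k)^H=X^H(S^k)$.

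(b) The map $p$ is $\delta^H$ followed by the isomorphism $(\prod_IX(1_+))^H\cong X(1_+)^L$, so it is a weak equivalence. The transfer is by definition the composite
\[
\pi_n^LE\;\cong\;\pi_n^H\Big(\prod_IE\Big)\xrightarrow{\ w_*^{-1}\ }\pi_n^H\Big(\bigvee_IE\Big)\xrightarrow{\ \mathrm{fold}_*\ }\pi_n^HE ,
\]
where the inclusion $w$ of the wedge into the product induces the Wirthm\"uller isomorphism \cite[Section 3.2]{Sch18}.

Consider the $\Gamma$-$H$-space $Y=X(I_+\wedge-)$. For $H'\leq H$ and a finite $H'$-set $J$, in
\[
X((I\times J)_+)\longrightarrow\prod_JX(I_+)\longrightarrow\prod_{I\times J}X(1_+)
\]
both the composite and the second map are weak equivalences on $H'$-fixed points, since $X$ is special. Hence $Y$ is special. It is connected because $Y(1_+)^{H'}\simeq(\prod_IX(1_+))^{H'}$ is a product of connected spaces. So $F=\Omega Y(\Sph)$ is an $H$-$\Omega$-spectrum. The inclusions $1_+\to I_+$, the projections $p_i$ and the fold map induce maps of $H$-spectra
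\[
\kappa\colon\bigvee_IE\to F,\qquad \delta\colon F\to\prod_IE,\qquad \nabla\colon F\to E
\]
with $\delta\kappa=w$ and $\nabla\kappa=\mathrm{fold}$. Here $\delta$ is a map of $H$-$\Omega$-spectra and an $H$-weak equivalence on zeroth spaces, so it is an isomorphism on $\pi_n^H$. Therefore $\mathrm{fold}_*\,w_*^{-1}=\nabla_*\delta_*^{-1}$, which is the claim.
\end{proof}

\section{The $G$-spectrum of labelled manifolds}\label{sec:main}

Consider the $G$-set
\[
U=\coprod_{L\leq G}G/L\times\RR,
\]
with trivial action on $\RR$ and with no topology. For $L\leq H\leq G$, the orbit $H/L$ is contained in $G/L$. Hence every $H$-set of cardinality at most that of $\RR$ admits an $H$-equivariant injection into $U$.

\begin{definition}
For a finite set $I$, let $\M(I)\subseteq\Mfld^{e}(I)$ be the full subcategory of pairs $(M,f)$ such that the set of points of $M$ is a subset of $U$. The topology and smooth structure of $M$ are arbitrary. Write $\M$ when $I$ is a point.
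\begin{itemize}
\item An element $g\in G$ sends $(M,f)$ to $(gM,fg^{-1})$, where $gM\subseteq U$ has the manifold structure that makes $g\colon M\to gM$ a diffeomorphism. It sends a morphism $\phi$ to $g\phi g^{-1}$.
\item A based map $\alpha\colon I_+\to J_+$ sends $(M,f)$ to $(M',\alpha f|_{M'})$, where $M'=(\alpha f)^{-1}(J)$ is the union of the components whose new label is not the basepoint. It acts on morphisms by restriction.
\end{itemize}
\end{definition}

These operations are square functors, because $SK$-embeddings and distinguished squares are fibrewise. They are strictly functorial in $g$ and in $\alpha$, and they commute with each other. The only object of $\M(\varnothing)$ is the empty manifold. So
\[
X(I_+)=B\M(I)
\]
is a $\Gamma$-$G$-space. When $I$ is an $H$-set, the diagonal action on $\M(I)$ is $h(M,f)=(hM,hfh^{-1})$. The map $\delta$ is induced by the functor $(M,f)\mapsto(f^{-1}(i))_{i\in I}$.

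\begin{lemma}\label{lem:key}
For $H\leq G$ and a finite $H$-set $I$, there are square equivalences
\[
\Mfld^H(I)\xleftarrow{\ \iota\ }\M(I)^H\xrightarrow{\ \delta\ }\Big(\prod_I\M\Big)^H ,
\]
where $\iota$ equips a manifold with the action of $H$ inherited from $U$.
\end{lemma}
\begin{proof}
An object $(M,f)$ is fixed exactly when $M\subseteq U$ is $H$-invariant, $H$ acts on it by diffeomorphisms, and $f$ is equivariant. A morphism between fixed objects is fixed exactly when it is equivariant. So $\iota$ is well defined and fully faithful. Any $H$-manifold injects equivariantly into $U$ as a set, and transporting its structure to the image shows that $\iota$ is essentially surjective.

A fixed object of $\prod_I\M$ is a family $(M_i)$ such that each $h\in H$ restricts to diffeomorphisms $M_i\to M_{hi}$. A fixed morphism is a family $(\phi_i)$ with $h\phi_i=\phi_{hi}h$. Sending $(M_i)$ to the disjoint union $\coprod_iM_i\to I$, with action $h(i,x)=(hi,hx)$, therefore defines a fully faithful functor $\sigma$ to $\Mfld^H(I)$. The map $(i,x)\mapsto x$ is a natural isomorphism $\sigma\delta\cong\iota$. Hence $\sigma$ is essentially surjective, and both $\sigma$ and $\delta$ are equivalences.

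Finally, $\iota$ preserves and reflects $SK$-embeddings and distinguished squares by definition, and $\delta$ does so because these conditions are fibrewise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:formal} and~\ref{lem:key}, $X$ is special and connected. Define
\[
E=\Omega X(\Sph).
\]

\emph{Fixed points.} For a finite set $I$ with trivial action, the square functor
\[
\M(I)^H\longrightarrow\Mfld^H\langle I\rangle,\qquad (M,f)\longmapsto\big(P\mapsto f^{-1}(P)\big),
\]
is strictly natural in $I_+$. It gives a map from $X^H$ to the $\Gamma$-space \eqref{eq:segal}. At $1_+$ this is the equivalence induced by $\iota$. Both $\Gamma$-spaces are special, so the map is a weak equivalence at every $I_+$ and induces an equivalence of the associated spectra. Lemma~\ref{lem:read}(a) now gives $E^H\simeq K^\square(\Mfld^H)$.

\emph{Structure maps.} We use Lemma~\ref{lem:read}, together with Lemma~\ref{lem:formal}(b) to identify maps induced by isomorphic functors. Let $L\leq H$. Under $\iota$, the inclusion $\M^H\subseteq\M^L$ is restriction of actions. The functor $g\colon\M^H\to\M^{gHg^{-1}}$ is isomorphic to conjugation of actions, through the diffeomorphisms $g\colon M\to gM$. For $(M,f)\in\M(H/L)^H$ we have $p(M,f)=f^{-1}(eL)$ and $\nabla(M,f)=M$, and
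\[
H\times_Lf^{-1}(eL)\longrightarrow M,\qquad [h,x]\longmapsto hx,
\]
is a natural $H$-diffeomorphism. Induction is a square functor, since on underlying manifolds it forms a disjoint union of $[H:L]$ copies. So $\nabla_*=(H\times_L-)_*\,p_*$, and $\tr_L^H=\nabla_*p_*^{-1}$ is induced by $H\times_L-$.

A Mackey functor is determined by its values on orbits and its restrictions, conjugations and transfers. Theorem~\ref{thm:K0} therefore identifies $\underline{\pi}_0E$ with the Mackey functor $G/H\mapsto\SK^H_d$.
\end{proof}

\end{document}
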